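\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\newtheorem*{cora}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\sHOM}{\underline{\mathrm{HOM}}}
\newcommand{\dsg}{D^{\mathrm{dg}}_{\mathrm{sg}}}
\newcommand{\dq}{A/^{\mathbb L}AeA}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
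\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{A recovery theorem for Gorenstein curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Booth showed that an isolated hypersurface singularity can be recovered from its dimension and the derived quotient of a noncommutative resolution. His proof passes through the dg singularity category, and then, by a theorem of Hua and Keller, through the Tjurina algebra.

We remove the hypersurface hypothesis for curves and surfaces. Over any perfect field, a reduced complete local Gorenstein ring of dimension at most two which is not a hypersurface is determined, among reduced Gorenstein rings, by its dg singularity category. It is hence determined by the derived quotient of any noncommutative resolution. The singularity need not be isolated, graded, or a complete intersection. Cones over Severi--Brauer surfaces show that in this generality the bound on the dimension is sharp.
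\end{abstract}

\maketitle

\section{Introduction}

We recall the known recovery theorems, state our results, and describe the proof. Throughout, $k$ is a perfect field, and a \textbf{Gorenstein ring} means a commutative complete noetherian local Gorenstein $k$-algebra with residue field $k$.

\subsection{Derived quotients and singularity categories}
Let $R$ be a Gorenstein ring and $M$ a maximal Cohen--Macaulay (MCM) module. The ring $A=\End_R(R\oplus M)$ is a \textbf{noncommutative resolution} of $R$ if it has finite global dimension. Killing the idempotent $e=\mathrm{id}_R$ up to homotopy gives a dga $\dq$, the \textbf{derived quotient} \cite{BCL}. When $A$ comes from a threefold flop this is Booth's derived contraction algebra, which enhances the contraction algebra of Donovan and Wemyss \cite{DW}.

Suppose for the moment that $k$ is algebraically closed of characteristic zero. Booth proved that, under finiteness and locality assumptions, $\dq$ distinguishes isolated hypersurface singularities of a given dimension \cite[7.6.1]{B1}. The derived Donovan--Wemyss conjecture follows. There are two steps. First, $\dq$ determines the dg singularity category $\dsg(R)$. Second, $\dsg(R)$ determines $R$: Hua and Keller \cite{HK} identify its zeroth Hochschild cohomology with the Tjurina algebra, and the Mather--Yau theorem applies.

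Booth later allowed $A$ to have infinite global dimension \cite{B2}; see also \cite{B3}. Jasso, Keller and Muro used Hua and Keller's theorem to prove the original Donovan--Wemyss conjecture \cite{JKM}. Kalck showed that Kn\"orrer periodicity accounts for all coincidences between isolated hypersurface singularities of different dimensions \cite{Kal}, and Takashima treated simple singularities in positive characteristic \cite{Tak}.

All of these recovery theorems concern hypersurfaces. For other isolated Gorenstein singularities, Kalck showed that the singularity category determines the dimension, which leaves open whether it determines the ring. Without the Gorenstein condition it does not; examples are listed in \cite[\S1]{Kal}.

\subsection{Curves and surfaces}
We settle this question in dimensions one and two.

\begin{thma}[\ref{main}]
Let $R$ and $S$ be reduced Gorenstein rings over a perfect field. Suppose that $\dim R\le 2$ and that $R$ is not a hypersurface. If $\dsg(R)$ and $\dsg(S)$ are quasi-equivalent, then $R\cong S$.
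\end{thma}

The theorem covers, for example, simple elliptic singularities, cusps and degenerate cusps of arbitrarily large multiplicity. It implies that the derived quotient of a noncommutative resolution determines $R$, with no finiteness or locality assumption (\ref{dqcor}). Together with Hua and Keller's theorem it gives the following.

\begin{cora}[\ref{isocor}]
Over an algebraically closed field of characteristic zero, every reduced Gorenstein curve singularity and every normal Gorenstein surface singularity is determined by its dimension and its dg singularity category.
\end{cora}

Over $\mathbb Q$, the theorem fails in every dimension $d\geq3$ (\ref{sharp}). The two rings in that example become isomorphic over $\overline{\mathbb Q}$. We do not settle the case $d\ge 3$ over an algebraically closed field.

\subsection{The method}
We use no Mather--Yau theorem, and instead construct a surjection $S\to R$ directly. Moving the closed point inside $\Spec R$ deforms the residue field over the base $R$. An equivalence turns this deformation into a family $U$ of complexes of $S$-modules over $R$. We show that each element of $S$ acts on $U$, up to homotopy, as an element of $R$. For surfaces this comes from Auslander--Reiten duality and the triviality of the determinant of $U$. We then make the homotopies coherent, and this forces the elements of $R$ to satisfy the equations of $S$ exactly.

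Several of the tools are borrowed. Deformations of a module and of its MCM approximation were compared by Ile \cite{Ile}. Systems of higher homotopies are due to Shamash and Eisenbud \cite{Eis}. Cutting down a Koszul complex by an idempotent built from homotopies and first-order deformations, as in \ref{closedpoint}, is an idea of Dyckerhoff and Murfet \cite{DM}.

\subsection{Organisation of the paper}
Section 2 sets up families of objects in singularity categories, and Section 3 studies the stable cohomology algebra of the residue field. In Section 4 we transport the tautological family across an equivalence, and in Section 5 we construct the higher homotopies. Section 6 contains the recovery theorems, and Section 7 the example in higher dimensions.

\subsection{Notation and conventions}
All categories, functors and ring maps are $k$-linear, and $\otimes$ means $\otimes_k$. A Gorenstein ring is a \textbf{hypersurface} if its embedding dimension exceeds its dimension by at most one. The letter $\Gamma$ denotes a commutative Artinian local $k$-algebra with residue field $k$, and $V$ denotes a finite-dimensional $\Gamma$-module. We write $(-)^*$ for the $k$-linear dual, and $(-)^\vee$ for the dual over the ring at hand. Gradings are cohomological, and $[-,-]$ is the graded commutator.

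\section{Families in singularity categories}

In this section we fix a model for the dg singularity category and introduce the family that we will transport. We also extend Auslander--Reiten duality to families.

\subsection{A model for the dg singularity category}
Let $R$ be a Gorenstein ring. Let $\cS(R)$ be the dg category whose objects are the complexes of finite rank free $R$-modules which are exact in sufficiently negative degrees. The morphism complex $\sHOM(X,Y)$ is the quotient of the usual $\HOM(X,Y)$ by the maps which vanish on $X^i$ for all $i\ll0$. The ring $R$ acts centrally on $\cS(R)$.

Every object is isomorphic to its brutal truncation $X^{\le0}$, so $\cS(R)$ is Vogel's model for $\dsg(R)$ \cite[\S4]{CW}. Every object is also isomorphic to an acyclic complex, its complete resolution \cite{Buc}. If $X$ is acyclic then so is $X^\vee$. In this case $\HOM(X,Y)$ is acyclic for bounded below $Y$, and therefore $\HOM(X,Y)\to\sHOM(X,Y)$ is a quasi-isomorphism for every $Y$.

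\subsection{Families}
\begin{defn}
Let $X$ be an object of a dg category. A \textbf{family} over $\Gamma$ with fibre $X$ is a Maurer--Cartan element $\tau\in\END(X)^1\otimes\m_\Gamma$. A family over a complete local ring is a compatible system of families over its Artinian quotients. We write $H^i(V)$ for the cohomology of $\END(X)\otimes V$, with differential twisted by $[\tau,-]$. The classes $1\otimes v\in H^0(V)$ are the \textbf{scalars}.
\end{defn}

Composition gives products $H^i(V)\otimes H^j(V')\to H^{i+j}(V\otimes_\Gamma V')$. If $\tau$ is a family over $R$ and $\delta\colon R\to V$ is a $k$-derivation, then $\delta\tau$ is a cocycle. Its class $\kappa(\delta)\in H^1(V)$ is the \textbf{Kodaira--Spencer class}. Two families, over $\Gamma$ and $\Gamma'$, have a twisted morphism complex, which is a complex of free $\Gamma\otimes\Gamma'$-modules.

Maurer--Cartan elements lift along surjective quasi-isomorphisms of dgas, since the obstructions lie in the cohomology of the kernel. So a family in $\cS(R)$ with acyclic fibre may, and will, be regarded as a complex of free $R\otimes\Gamma$-modules.

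Two quasi-equivalent dg categories are joined by a span of trivial fibrations, because every dg category is fibrant \cite{Tab}. Trivial fibrations are surjective on objects, and are surjective quasi-isomorphisms on morphism complexes. Hence a family on one side lifts to the middle and gives a \textbf{corresponding} family on the other side. A map between complexes of free modules over an Artinian local ring is a homotopy equivalence as soon as it is a quasi-isomorphism modulo the maximal ideal. So corresponding families have homotopy equivalent morphism complexes. They also have the same groups $H^i(V)$, with the same products, scalars and Kodaira--Spencer classes.

\begin{lem}\label{limit}
Let $B$ be a complete noetherian local ring, $I$ a proper ideal, and $X$ a complex of finite rank free $B$-modules. An endomorphism of $X$ which is null-homotopic modulo every power of $I$ is null-homotopic.
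\end{lem}
\begin{proof}
The module $\END(X)^{-1}$ is a product of finitely generated modules, so is linearly compact. The maps which are null-homotopies modulo $I^r$ form a decreasing sequence of nonempty closed cosets, and these have a common point.
\end{proof}

\subsection{The tautological family}
\begin{setup}\label{setupR}
Let $(R,\m)$ be a reduced Gorenstein ring of dimension $d\in\{1,2\}$ which is not a hypersurface. Let $x_1,\dots,x_n$ be minimal generators of $\m$, so that $n\geq3$. Let $F$ be the minimal free resolution of $k$.
\end{setup}

The minimal free resolution of $R$ over $R\mathbin{\widehat\otimes}R$ defines a family $\Delta$ over $R$ with fibre $F$, the \textbf{tautological family}. For each Artinian quotient $\Gamma$ of $R$, the complex $\Delta_\Gamma$ resolves $\Gamma$ over $R\otimes\Gamma$. In particular $x\otimes1-1\otimes x$ is null-homotopic on $\Delta_\Gamma$ for all $x\in R$. We form the groups $H^i(V)$ for $\Delta$ in the dg category $\cS(R)$. The graded algebra $H\coloneqq\bigoplus_iH^i(k)$ is the stable cohomology algebra studied in \cite{AV}. It is nonzero because $R$ is not regular.

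\begin{lem}\label{sequence}
In Setup \ref{setupR}, the following hold.
\begin{enumerate}
\item Each $H^i$ is finite-dimensional, and $\dim H^1\le n+d-1$.
\item There is a $\Gamma$-linear map $\rho\colon H^{d-1}(V)\to V$ whose kernel consists of the scalars if $d=1$, and of the Kodaira--Spencer classes if $d=2$.
\end{enumerate}
\end{lem}
\begin{proof}
The kernel of $\END(F)\to\underline{\END}(F)$ is $F\otimes_RF^\vee$. After twisting, with coefficients in $V$, it becomes $\Delta_\Gamma\otimes_{R\otimes\Gamma}(\Delta_\Gamma^\vee\otimes_\Gamma V)$. Since $F^\vee\simeq k[-d]$, the complex $\Delta_\Gamma^\vee$ is $\Gamma$-linearly homotopy equivalent to $\Gamma[-d]$. So $\Delta_\Gamma^\vee\otimes_\Gamma V\simeq V[-d]$, with $R$ acting on $V$ through $\Gamma$. We obtain exact sequences
\[\Ext^i_{R\otimes\Gamma}(\Gamma,V)\to H^i(V)\to\Tor^{R\otimes\Gamma}_{d-1-i}(\Gamma,V).\]
Taking $V=\Gamma=k$ gives (1). For (2) take $i=d-1$, and note that $\Tor_0$ and $\Ext^0$ are both $V$. An extension of $\Gamma$ by $V$ splits over $\Gamma$, so is given by a derivation $\delta\colon R\to V$. It is resolved by the family induced along the resulting ring map $R\to\Gamma\oplus V$, and hence its class is $\pm\delta\tau$.
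\end{proof}

The next lemma is the usual argument with the Noether different.

\begin{lem}\label{different}
There is a non-zerodivisor $c\in R$ which vanishes in $H^0(\Gamma)$ for every Artinian quotient $\Gamma$ of $R$.
\end{lem}
\begin{proof}
Choose a Noether normalisation $T=k\ps{t_1,\dots,t_d}\subseteq R$ over which $R$ is generically \'etale; in positive characteristic this is the Cohen--Gabber theorem \cite{KS}. Then $R$ is free over $T$. Let $\lambda$ generate the $R$-module $\Hom_T(R,T)$, let $(a_i)$ and $(b_i)$ be bases dual under $\lambda$, and put $c=\sum a_ib_i$. The trace of $R$ over $T$ is $\lambda(c\,\cdot)$. The trace form is generically nondegenerate, so $c$ is a non-zerodivisor.

The $d$th syzygy $L$ of $\Gamma$ over $R\otimes\Gamma$ is $\Gamma$-flat with MCM fibre, so is free over $T\otimes\Gamma$. The $R\otimes\Gamma$-linear map $l\mapsto\sum a_i\otimes b_il$ factors multiplication by $c\otimes 1$ on $L$ through the free module $R\otimes_TL$. So $c\otimes1$, and hence $1\otimes c$, is zero in $H^0(\Gamma)$.
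\end{proof}

\subsection{Auslander--Reiten duality}\label{arsec}
Let $S$ be a reduced Gorenstein ring of dimension $d\in\{1,2\}$, with punctured spectrum $W$. Let $N\in\cS(S)$ be an acyclic complex with finite-dimensional stable endomorphism ring. A power of $\m_S$ kills this ring, so the cokernels of $N$ are MCM modules which are locally free on $W$.

Let $U$ be a family over $\Gamma$ with fibre $N$; in this subsection $H^i(V)$ refers to $U$. The cokernel $L$ of $U^{-1}\to U^0$ is $\Gamma$-flat, and so is a vector bundle on $W\times\Spec\Gamma$. If $d=1$, a class in $H^0(V)$ gives a map $L\to L\otimes_\Gamma V$ up to maps factoring through a free module. It therefore has a trace in $(\cO(W)/S)\otimes V$. If $d=2$, a class in $H^1(V)$ gives an element of $\Ext^1(L,L\otimes_\Gamma V)$, which has a trace in $H^1(W,\cO)\otimes V$. In both cases we get an $S$-linear map
\[\tr\colon H^{d-1}(V)\to H^d_{\m_S}(S)\otimes V,\]
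natural in $V$. Fix a linear form on $H^d_{\m_S}(S)$ which is nonzero on the socle, and let $t\colon H^{d-1}(V)\to V$ be its composite with $\tr$.

\begin{lem}\label{duality}
The pairing $H^i(\Gamma)\times H^{d-1-i}(\Gamma^*)\to k$ given by $(z,z')\mapsto t(zz')(1)$ is perfect.
\end{lem}
\begin{proof}
For $\Gamma=k$ this is Auslander's duality \cite{Aus}; we recall why the trace induces it. Let $L,L'$ be MCM modules which are locally free on $W$. Then $\Hom(L,L')$ and $\Hom(L',L)$ are MCM, as $d\le2$.

If $d=2$, these two modules are dual under the trace. Choose a surjection $G\to L$ from a free module. Then $\Ext^1(L,L')$ is the kernel of $H^2_{\m_S}\Hom(L,L')\to H^2_{\m_S}\Hom(G,L')$. By local duality it is dual to the cokernel of $\Hom(L',G)\to\Hom(L',L)$, which is $\underline{\Hom}(L',L)$.

If $d=1$, the maps $L'\to L$ which factor through a free module form the torsionfree quotient of $L\otimes_SL'^\vee$. The trace identifies its dual with $\Hom(L,L')$. The same holds with $L$ and $L'$ exchanged, so the pairing $\underline{\Hom}(L,L')\times\underline{\Hom}(L',L)\to\cO(W)/S$ is perfect.

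For general $\Gamma$, lift the linear form $t(-)(1)$ to a chain map $\END(N)\otimes\Gamma^*\to k[1-d]$ on the twisted complex. It induces chain maps $\END(N)\otimes V\to(\END(N)\otimes V^*)^*[1-d]$, natural in $V$. Both sides are exact in $V$, and the map is a quasi-isomorphism for $V=k$. By induction on length it is one for $V=\Gamma$.
\end{proof}

\section{The stable cohomology of the residue field}

We remain in Setup \ref{setupR}. The aim of this section is to show that $H$ is a graded local ring. This is where we use that $R$ is not a hypersurface.

\begin{defn}
A \textbf{frame} on $H$ is a sequence of anticommuting square-zero derivations $\iota_1,\dots,\iota_n$ of degree $-1$, for which there exist $s_1,\dots,s_n\in H^1$ with $\iota_i(s_j)=\delta_{ij}$. We write $H_\iota$ for the subalgebra $\bigcap_i\ker\iota_i$. For central variables $u_1,\dots,u_n$ of degree $2$, we write $\iota$ for the differential $\sum u_i\iota_i$ on $H[u]$.
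\end{defn}

\begin{lem}\label{frame}
For any frame on $H$, the following hold.
\begin{enumerate}
\item $H$ is a free right $H_\iota$-module on the monomials $s_I=s_{i_1}\cdots s_{i_r}$ with $i_1<\dots<i_r$.
\item The complex $(H[u],\iota)$ is exact in positive $u$-degrees.
\item $H_\iota^0=k$ and $H_\iota^{-1}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The identity $a=\iota_1(s_1a)+s_1\iota_1(a)$ shows that $H$ is free over $\ker\iota_1$ on $1$ and $s_1$. The subalgebra $\ker\iota_1$ contains $s_2,\dots,s_n$ and is preserved by $\iota_2,\dots,\iota_n$, so (1) follows by induction. By (1), the complex in (2) is the tensor product of $H_\iota$ with the Koszul resolution of $k$ over $k[u]$. Finally,
\[n\dim H_\iota^0+\tbinom n2\dim H_\iota^{-1}\le\dim H^1\le n+1.\]
Since $1\in H_\iota^0$ and $n\ge3$, this gives (3).
\end{proof}

Write the tautological family as $\tau\equiv-\sum\xi_j\otimes x_j$ modulo $\m^2$. The $\xi_j$ define Kodaira--Spencer classes in $H^1$. Suppose that $z$ is central and that $z-1\otimes x_i$ is null-homotopic on this family, or on a corresponding one, over $R/\m^2$. Let $h_i$ be the constant term of a null-homotopy, and let $\partial$ be the differential of the fibre. Comparing coefficients gives
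\begin{equation}\label{clifford}
[\partial,h_i]=z,\qquad\text{and}\qquad [h_i,\xi_j]=\delta_{ij}\ \text{ in }H.
\end{equation}
Since $z$ is central, $[h_i,-]$ induces a derivation of $H$ of degree $-1$.

\begin{prop}\label{local}
There is a homogeneous two-sided ideal $\n\subseteq H$ with $H/\n=k$, such that every homogeneous element outside $\n$ is a unit.
\end{prop}
\begin{proof}
Apply \eqref{clifford} to $z=x_i\otimes1$, with $h_i\in\END(F)$. The cocycles $h_i^2$ and $[h_i,h_j]$ lie in $\Ext^{-2}_R(k,k)=0$. So the derivations $\iota_i=[h_i,-]$ form a frame, with $s_j=\xi_j$.

There is no unit of nonzero degree in $H$. Otherwise the Betti numbers of $k$ would be eventually periodic, and $R$ would be a hypersurface \cite{Gul}. If $a,b\in H_\iota$ have opposite degrees and $ab=1$, then $ba$ is a nonzero idempotent of $H^0_\iota=k$, so $a$ is a unit. It follows that $\mathfrak q=\bigoplus_{j\ne0}H_\iota^j$ is an ideal of $H_\iota$.

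By the Leibniz rule, $[\xi_j,-]$ preserves $H_\iota$, and $\xi_j^2$ and $[\xi_i,\xi_j]$ lie in $H_\iota^2$. Since $H_\iota^{-1}=0$, the derivation $[\xi_j,-]$ preserves $\mathfrak q$. Hence $H\mathfrak q$ is a two-sided ideal, and $H/H\mathfrak q$ is the exterior algebra on the $\xi_j$. Let $\n$ be the preimage of its augmentation ideal. A homogeneous $a\notin\n$ has degree zero and satisfies $aH+H\mathfrak q=H$. Nakayama's lemma for the finitely generated graded $H_\iota$-module $H$ gives $aH=H$. So $a$ is a unit of the finite-dimensional algebra $H^0$.
\end{proof}

\begin{cor}\label{faithful}
If $\Gamma$ is a quotient of $R/\m^2$, then $\Gamma\to H^0(\Gamma)$ is injective.
\end{cor}
\begin{proof}
The map is nonzero, and any nonzero element of $\m_\Gamma$ survives in a quotient isomorphic to the dual numbers $k[\epsilon]$. So it suffices to show that $\epsilon\ne0$ in $H^0(k[\epsilon])$. If $\epsilon$ were a coboundary we would have $1=[\xi,b]$ for some $\xi\in H^1$ and $b\in H^{-1}$. But $[\xi,b]\in\n$.
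\end{proof}

\section{Transporting the tautological family}

We now bring in the second ring $S$, and show that it acts on the tautological family of $R$ by scalars.

\begin{setup}\label{setupS}
Let $R$ be as in Setup \ref{setupR}, and let $S$ be a reduced Gorenstein ring with $\cS(R)$ quasi-equivalent to $\cS(S)$. Let $U$ be a family over $R$ in $\cS(S)$ corresponding to $\Delta$, with acyclic fibre $N$. We identify the groups $H^i(V)$ of $\Delta$ and of $U$.
\end{setup}

\begin{lem}\label{symmetric}
The ring $S$ has dimension $d$ and is not a hypersurface.
\end{lem}
\begin{proof}
Over a Gorenstein ring of dimension $d'$, the shift $[d'-1]$ is a Serre functor on the objects of the singularity category with finite-dimensional endomorphism ring \cite{Aus}. So $N[d-1]\cong N[\dim S-1]$. If $S$ were a hypersurface we would have $N\cong N[2]$ \cite{Eis}. Both claims follow because $H$ has no unit of nonzero degree.
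\end{proof}

So Setup \ref{setupS} is symmetric in $R$ and $S$, and \S\ref{arsec} applies to $U$. We will filter $R$ by the integral closures $\fa_r\coloneqq\overline{\m^r}$, and we put $\Gamma_r\coloneqq R/\fa_r$. We have $\fa_1=\m$ and $\m\fa_r\subseteq\fa_{r+1}$. Since $R$ is complete and reduced, the $\fa_r$ define the $\m$-adic topology, by a theorem of Rees \cite[Ch.~9]{HS}.

The following is a form of the Ramanujam--Samuel theorem \cite[21.14]{EGA}. We include the proof because $B$ need not be normal.

\begin{lem}\label{RS}
Let $B$ be a complete noetherian local ring of depth at least two. Every line bundle on the punctured spectrum $Y$ of $B\ps v$ is trivial.
\end{lem}
\begin{proof}
As $Y$ is quasi-affine, the bundle has a section which does not vanish at the prime $\m_BB\ps v$. Let $Z\subseteq Y$ be its zero scheme. The closure of $Z$ is finite over $B$, so $Z$ is finite over the punctured spectrum $W_B$ of $B$. The fibres of $Y$ over $W_B$ are integral and not finite, so the section is a non-zerodivisor on them and $Z$ is flat over $W_B$.

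Since $W_B$ is connected and $\cO(W_B)=B$, the characteristic polynomial $P$ of $v$ acting on $\cO_Z$ lies in $B[v]$. The scheme $\{P=0\}$ contains $Z$, and by Weierstrass preparation it is finite and flat over $B$ of degree at most $\deg P$. So $Z$ is the divisor of $P$ on $Y$.
\end{proof}

\begin{prop}\label{traceless}
The map $\tr$ vanishes on the kernel of $\rho\colon H^{d-1}(V)\to V$.
\end{prop}
\begin{proof}
Let $c$ be as in \ref{different}. Suppose first that $d=1$. The trace of a scalar $a$ is $\theta\otimes a$, where $\theta\in\cO(W)/S$ is the class of the rank of $L$, a locally constant function on $W$. Taking $a=c$, in a quotient $\Gamma$ where $c\neq0$, shows that $\theta=0$.

Now let $d=2$. Let $\mathcal L_\Gamma$ be the determinant of $L$ on $W\times\Spec\Gamma$, divided by the pullback of its restriction to $W$. We claim that $\mathcal L_\Gamma$ is trivial for every Artinian quotient $\Gamma$ of $R$. We will use the following fact. If $\mathfrak b\subseteq\Gamma$ has square zero, then the line bundles on $W\times\Spec\Gamma$ which are trivial modulo $\mathfrak b$ are in bijection with $H^1(W,\cO)\otimes\mathfrak b$. Indeed $\cO(W)=S$, so global units lift.

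Consider a local map from $R$ to a complete discrete valuation ring $O$, whose kernel is a minimal prime. As $k$ is perfect, $O\cong k'\ps v$ for a field $k'\supseteq k$. Put $B=S\mathbin{\widehat\otimes}k'$. The limit of the complexes $U_\Gamma$ is a complex of finite rank free $S\mathbin{\widehat\otimes}R$-modules, on which $c$ is null-homotopic by \ref{limit}. Let $U_O$ be its base change to $B\ps v$. It is acyclic by Nakayama's lemma. Since $c\ne0$ in $O$, the cokernels of $U_O$ are locally free where $v\ne0$. They have no $v$-torsion, and modulo $v$ they are locally free away from the closed point. So they are vector bundles on the punctured spectrum of $B\ps v$, and by \ref{RS} their determinants are trivial.

Suppose inductively that $\mathcal L_{\Gamma_r}$ is trivial, so that $\mathcal L_{\Gamma_{r+1}}$ is given by a class $\ell\in H^1(W,\cO)\otimes\fa_r/\fa_{r+1}$. By the previous paragraph, the image of $\ell$ in
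\[H^1(W_B,\cO)\otimes_{k'}\m^rO/\m^{r+1}O=H^1(W,\cO)\otimes\m^rO/\m^{r+1}O\]
vanishes for every $O$. By the valuative criterion \cite[\S6.8]{HS}, an element of $R$ which lies in every $\m^{r+1}O$ lies in $\fa_{r+1}$. So $\ell=0$, and the claim follows.

The trace of a first-order deformation of a vector bundle is the induced deformation of its determinant, because $\det(1+a)=1+\tr a$ for a matrix $a$ with entries in a square-zero ideal. Apply this to the family induced along the map $R\to\Gamma\oplus V$ given by a derivation $\delta$. The claim shows that $\tr\kappa(\delta)=0$.
\end{proof}

\begin{prop}\label{scalars}
For every Artinian quotient $\Gamma$ of $R$, the image of $S\to H^0(\Gamma)$ consists of scalars.
\end{prop}
\begin{proof}
By \ref{duality}, the map $z\mapsto t(z\,\cdot)$ is an isomorphism
\[H^0(\Gamma)\to\Hom_\Gamma(H^{d-1}(\Gamma^*),\Gamma^*).\]
Let $w$ correspond to $\rho$, and let $y\in S$. Since $\tr$ is $S$-linear, $t(y\,\cdot)$ vanishes on $\ker\rho$ by \ref{traceless}. The $\Gamma$-module $\Gamma^*$ is injective with endomorphism ring $\Gamma$, so $t(y\,\cdot)=\gamma_y\rho$ for some $\gamma_y\in\Gamma$. Hence $y=\gamma_yw$ in $H^0(\Gamma)$. In particular $1=\gamma_1w$, so $\gamma_1$ is not nilpotent and is therefore a unit. Thus $y=\gamma_y\gamma_1^{-1}$.
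\end{proof}

\begin{prop}\label{firstorder}
There are minimal generators $y_1,\dots,y_n$ of $\m_S$ such that $y_i$ equals the scalar $x_i$ in $H^0(R/\m^2)$.
\end{prop}
\begin{proof}
By \ref{scalars} and \ref{faithful}, the action of $S$ defines a ring map $S\to R/\m^2$. It suffices to show that this is onto. By symmetry the embedding dimensions then agree, and we may take the $y_i$ to be preimages of the $x_i$.

Suppose that it is not onto. Then there is a quotient $\Gamma=k[\epsilon]$ of $R$ such that every element of $\m_S$ is null-homotopic on $U_\Gamma$. Let $\Delta'$ be the tautological family of $S$, and let $U'$ be a corresponding family in $\cS(R)$. For each Artinian quotient $\Gamma'$ of $S$ there are $\Gamma\otimes\Gamma'$-linear homotopy equivalences
\[\sHOM(\Delta_\Gamma,U'_{\Gamma'})\simeq\sHOM(U_\Gamma,\Delta'_{\Gamma'})\simeq\HOM(U_\Gamma,\Delta'_{\Gamma'})\simeq U_\Gamma^\vee\otimes_S\Gamma'.\]
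The last is induced by the augmentation $\Delta'_{\Gamma'}\to\Gamma'$. It is a quasi-isomorphism on closed fibres, since $\HOM(N,-)$ takes bounded above acyclic complexes to acyclic complexes. None of these complexes is contractible, since $N$ is not.

Choose $x\in R$ mapping to $\epsilon$. On the first complex, $x$ acts in the same way by precomposition and by postcomposition. The former action is homotopic to $\epsilon$. The latter is homotopic to some $\gamma\in\Gamma'$, by \ref{scalars} with $R$ and $S$ exchanged. So $\epsilon-\gamma$ is null-homotopic on all four complexes, and in particular $\gamma$ is not a unit.

On the last complex $\gamma$ acts as an element of $\m_S$, and so is null-homotopic. Hence $\epsilon$ is null-homotopic on $U^\vee_\Gamma\otimes_S\Gamma'$ for every $\Gamma'$. By \ref{limit} it is null-homotopic on $U_\Gamma^\vee$, and so on $U_\Gamma$. This contradicts \ref{faithful}.
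\end{proof}

\section{Higher homotopies}

We remain in Setup \ref{setupS}, and fix $y_1,\dots,y_n$ as in \ref{firstorder}. The scalars of \ref{scalars} are only defined modulo an ideal which contains $c$, so they do not yet give a map $S\to R$. In this section we choose them coherently.

Put $\cE=\END_S(N)$, and let $\partial\in\cE^1$ be the differential of $N$. Let $\cE\ps u$ be the graded algebra of power series in $u_1,\dots,u_n$, whose part of degree $j$ is $\prod_\alpha\cE^{j-2|\alpha|}u^\alpha$.

\begin{defn}
Let $\Gamma$ be an Artinian quotient of $R$. A \textbf{system of higher homotopies} over $\Gamma$ consists of elements $\phi_1,\dots,\phi_n\in\m_\Gamma$ and an element $D\in\cE\ps u\otimes\Gamma$ of degree $1$. We require that the constant term of $D$ is the differential of $U_\Gamma$, and that
\[D^2=\sum_iu_i(y_i-\phi_i).\]
\end{defn}

\begin{prop}\label{closedpoint}
There is a system $D_k=\partial+\sum u_ih_i+\cdots$ over $k$ for which the derivations $\iota_i=[h_i,-]$ form a frame, with $\iota_i(\xi_j)\equiv\delta_{ij}$ modulo $\n$.
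\end{prop}
\begin{proof}
By \ref{firstorder} and \eqref{clifford} there are $h_i\in\cE^{-1}$ with $[\partial,h_i]=y_i$, and with $[h_i,\xi_j]=\delta_{ij}$ in $H$. We first alter them by cocycles so that $h_i^2$ and $[h_i,h_j]$ vanish in $H$.

Form the Koszul dga $\cE\otimes\Lambda(\theta_1,\dots,\theta_n)$, in which $\theta_i$ has degree $-1$ and differential $y_i$. Let $K$ be its cohomology. The elements $g_i=h_i-\theta_i$ are cocycles, and their ordered monomials $g_I$ form a basis of the dga as a left $\cE$-module. So they form a basis of $K$ as a left $H$-module. In $K$ we have
\[g_i^2=h_i^2,\qquad [g_i,g_j]=[h_i,h_j],\qquad [g_i,\xi_j]=\delta_{ij}.\]

Consider right multiplication by $p=g_1\cdots g_n\xi_n\cdots\xi_1$ on $K/\n K$, which has the $k$-basis $g_I$. It kills $g_I$ for $I\ne\emptyset$, because $g_Ig_1\cdots g_n$ has degree less than $-n$. It fixes $1$, because $g_1\cdots g_m\xi_m\equiv g_1\cdots g_{m-1}$ modulo $\n K$. The algebra $k[p]\subseteq K^0$ is finite-dimensional, so it contains an idempotent $\pi$ which acts on $K/\n K$ in the same way.

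Now $K\pi$ is a finitely generated projective graded $H$-module, and $K\pi/\n K\pi$ has basis $\pi$. By \ref{local} and Nakayama's lemma, $K\pi$ is free on $\pi$. Hence $g_i\pi=-b_i\pi$ for some $b_i\in H^{-1}$. Add a cocycle representing $b_i$ to $h_i$. Then $g_i\pi=0$ for all $i$. The elements $h_i^2$ and $[h_i,h_j]$ of $H$ therefore kill $\pi$, and so vanish.

The new derivations $\iota_i$ anticommute and square to zero, and $\iota_i(\xi_j)=\delta_{ij}+[b_i,\xi_j]$. Expand $w=\iota_1\cdots\iota_n(\xi_n\cdots\xi_1)$ by the Leibniz rule. Terms with a factor of nonzero degree lie in $\n$, so $w\equiv1$ modulo $\n$. Thus $w$ is a unit, and $w^{\pm1}\in H_\iota$. Applying all of the $\iota_i$ except $\iota_j$ to $\xi_n\cdots\xi_1w^{-1}$ gives, up to sign, an element $s_j$ with $\iota_i(s_j)=\delta_{ij}$. So we have a frame.

Since $(\sum u_ih_i)^2$ is a coboundary, we can solve $D^2=\sum u_iy_i$ modulo $(u)^3$. Suppose that we have solved it modulo $(u)^j$ with $j\ge3$, and let $o$ be the error in $u$-degree $j$. The identity $[D,D^2-\sum u_iy_i]=0$ shows that $o$ is a $\partial$-cocycle whose class is killed by $\iota$. By \ref{frame}(2) we may write $o=[\sum u_ih_i,b]+[\partial,b']$, where $b$ is a $\partial$-cocycle of $u$-degree $j-1$ and $b'$ has $u$-degree $j$. As $2(j-1)>j$, the element $D-b-b'$ is a solution modulo $(u)^{j+1}$. These corrections converge, and do not change the $h_i$.
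\end{proof}

Fix such a $D_k$, and give $\cE\ps u$ the differential $[D_k,-]$.

\begin{lem}\label{leading}
Let $z\in(u)^j\cE\ps u$ be a cocycle. Its part of $u$-degree $j$ is a $\partial$-cocycle, whose class in $H[u]$ is killed by $\iota$. If this class vanishes, then $z$ is the coboundary of an element of $(u)^j\cE\ps u$. In particular $\cE\ps u$ has no cohomology in degree $-1$.
\end{lem}
\begin{proof}
The first claim is the equation $[D_k,z]=0$ in $u$-degrees $j$ and $j+1$. Suppose that the class vanishes. After subtracting the coboundary of an element of $u$-degree $j$, we have $z\in(u)^{j+1}$. By \ref{frame}(2) the class of its part of $u$-degree $j+1$ is $\iota(b)$, for a $\partial$-cocycle $b$ of $u$-degree $j$. Subtracting $[D_k,b]$ returns us to the original situation, with $j+1$ in place of $j$. This process converges. For the last claim take $j=0$ and use $H_\iota^{-1}=0$.
\end{proof}

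\begin{prop}\label{lifting}
Any system of higher homotopies over $\Gamma_r$ which reduces to $D_k$ lifts to $\Gamma_{r+1}$.
\end{prop}
\begin{proof}
Put $\mathfrak b=\fa_r/\fa_{r+1}$, which is killed by $\m$. Choose lifts $\phi_i$ and $D$ to $\Gamma_{r+1}$, with the constant term of $D$ equal to the differential of $U_{\Gamma_{r+1}}$. The error
\[o=D^2-\sum u_i(y_i-\phi_i)\]
is a cocycle in $(u)\cE\ps u\otimes\mathfrak b$. Let $\sum u_io_i$ be the class of its linear part, with $o_i\in H^0\otimes\mathfrak b$. It suffices to show that the $o_i$ are scalars. We can then make them vanish by altering the $\phi_i$. By \ref{leading} we then have $o=[D_k,b]$ with $b\in(u)\cE\ps u\otimes\mathfrak b$, and $D-b$ is the required lift.

By \ref{leading} and \ref{frame}(2), $\sum u_io_i$ lies in $\iota(H^1)\otimes\mathfrak b$. The space $\iota(H^1)$ contains the $n$ elements $u_j=\iota(s_j)$, and has dimension at most $n+d-1$. This finishes the proof if $d=1$.

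Let $d=2$. By \ref{duality} there is an $\omega\in H^1$ such that $t(z\omega)$ is the residue of $z$ modulo $\n$, for all $z\in H^0$. Then $t(z\xi_j\omega)=0$ for all $z\in H^{-1}$, so $\xi_j\omega=0$. Applying $\iota_i$ gives $\xi_j\iota_i(\omega)=\iota_i(\xi_j)\omega$. Together with \ref{traceless}, this shows that
\begin{equation}\label{detect}
t(\xi_j\,\iota_i(\omega))=\delta_{ij}\qquad\text{and}\qquad t(\xi_j)=0.
\end{equation}
So $u_1,\dots,u_n,\iota(\omega)$ is a basis of $\iota(H^1)$. We may thus write $o_i=\lambda_i+\iota_i(\omega)\psi$ with $\lambda_i,\psi\in\mathfrak b$, and we must show that $\psi=0$.

Let $\Omega$ be the finitely generated $R$-module of continuous differentials. Put $V=\Omega/\fa_{r+1}\Omega$, and let $\kappa\in H^1(V)$ be the Kodaira--Spencer class of the universal derivation. By the definition of $o$, the image of $o_i$ in $H^0(\Gamma_{r+1})$ is $\phi_i-y_i$. Hence $t(\kappa o_i)=0$ by \ref{traceless}. On the other hand $\m\mathfrak b=0$, so $\kappa o_i$ depends only on the image $-\sum\xi_j\,dx_j$ of $\kappa$ in $H^1(V/\m V)$. By \eqref{detect} we get $t(\kappa o_i)=-\psi\,dx_i$.

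A lift of $\psi$ to $R$ therefore multiplies $\Omega$ into $\fa_{r+1}\Omega$. The module $\Omega$ is faithful, since $R$ is reduced and generically \'etale over $k\ps{t_1,t_2}$. By the determinant trick the lift is integral over $\fa_{r+1}$. This ideal is integrally closed, so $\psi=0$.
\end{proof}

\section{Recovery theorems}

We can now prove the main theorem, and deduce its consequences for derived quotients and for isolated singularities.

\begin{thm}\label{main}
Let $R$ and $S$ be reduced Gorenstein rings over a perfect field. Suppose that $\dim R\le2$ and that $R$ is not a hypersurface. If $\dsg(R)$ and $\dsg(S)$ are quasi-equivalent, then $R\cong S$.
\end{thm}
\begin{proof}
A reduced Gorenstein ring of dimension zero is $k$, so we are in Setup \ref{setupS}. By \ref{closedpoint} and \ref{lifting} there are $\phi_1,\dots,\phi_n\in\m$ and compatible systems $(\phi,D)$ over all Artinian quotients $\Gamma$ of $R$. Differentiating the defining equation gives
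\[[D,\partial D/\partial u_i]=y_i-\phi_i.\]
Setting $u=0$ shows that $y_i=\phi_i$ in $H^0(\Gamma)$. So $\phi_i\equiv x_i$ modulo $\m^2$, by \ref{firstorder} and \ref{faithful}.

Let $f$ be a power series with $f(y)=0$ in $S$. Then $f(\phi)$ lies in the ideal of $S\otimes\Gamma$ generated by the $y_i-\phi_i$. So it is a coboundary in the complex $(\cE\ps u\otimes\Gamma,[D,-])$.

We claim that no nonzero element of $\Gamma$ is a coboundary there. Otherwise a nonzero element $\gamma$ of the socle would be one. By \ref{leading} and induction on length, the quotient complex $\cE\ps u\otimes\Gamma/(\gamma)$ has no cohomology in degree $-1$. So $\gamma$ would be a coboundary in the subcomplex $\cE\ps u\otimes k\gamma$. Setting $u=0$ would give $1=0$ in $H$, which is false.

Thus $f(\phi)=0$ in every $\Gamma$, and hence in $R$. So $y_i\mapsto\phi_i$ defines a ring map $S\to R$. It is onto because the $\phi_i$ generate $\m$. By symmetry there is also a surjection $R\to S$. The composite is a surjective endomorphism of a noetherian ring, and so is an isomorphism. Hence $S\cong R$.
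\end{proof}

Let $Q$ be the derived quotient of a noncommutative resolution of a Gorenstein ring $R$. Let $D_{\mathrm{fg}}(Q)$ consist of the modules whose total cohomology is finitely generated over $H^0(Q)$. By work of Kalck and Yang \cite{KY}, in the dg form of \cite[\S\S7.1--7.2]{B1} and \cite[\S6]{B2}, there is a quasi-equivalence
\begin{equation}\label{ky}
\dsg(R)\simeq\mathbf{per}(Q)/D_{\mathrm{fg}}(Q).
\end{equation}

\begin{cor}\label{dqcor}
Let $R$ and $S$ be reduced Gorenstein rings, where $\dim R\le2$ and $R$ is not a hypersurface. If they have noncommutative resolutions with quasi-isomorphic derived quotients, then $R\cong S$.
\end{cor}
\begin{proof}
Combine \eqref{ky} with \ref{main}.
\end{proof}

\begin{rmk}
Every reduced curve singularity has a noncommutative resolution \cite{Leu}. A complex normal surface singularity has one only if it is rational \cite{DITV}. For normal surfaces, then, the new content lies in \ref{main} rather than in \ref{dqcor}.
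\end{rmk}

\begin{cor}\label{isocor}
Let $k$ be algebraically closed of characteristic zero. Let $R$ be a Gorenstein ring of dimension $d\in\{1,2\}$ with an isolated singularity. Let $S$ be any commutative complete noetherian local $k$-algebra of dimension $d$ with residue field $k$. If $\dsg(R)$ and $\dsg(S)$ are quasi-equivalent, then $R\cong S$.
\end{cor}
\begin{proof}
The singularity category of $S$ is Hom-finite. By results of Auslander and Avramov--Veliche, $S$ is therefore Gorenstein with an isolated singularity \cite[Theorem 2.1]{Kal}. So both rings are reduced. If either is not a hypersurface, apply \ref{main}. If both are, apply Hua and Keller's theorem \cite{HK}, as stated in \cite[6.6.11]{B1}.
\end{proof}

\section{Higher dimensions}

We finish by showing that the bound on the dimension in \ref{main} and \ref{dqcor} cannot be raised. Keller and Reiten identified the singularity category of the quotient singularity $\frac13(1,1,1)$ with the cluster category of the Kronecker quiver with three arrows \cite{KR}; see also \cite{AIR}. We twist this description by a Brauer class, and observe that reflecting the quiver inverts the class.

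We use two properties of Keller's Calabi--Yau completion $\Pi_3$ of a homologically smooth algebra \cite[\S4]{Kel}. It preserves derived Morita equivalences. It also takes a localisation $B\to B'$ with kernel generated by $eB$ to a localisation with kernel generated by $e\Pi_3(B)$.

\begin{prop}\label{sharp}
Suppose that $k$ has characteristic zero and admits a central division algebra $C$ of degree three, as $\mathbb Q$ does. For each $d\ge3$ there are non-isomorphic normal Gorenstein rings of dimension $d$, neither a hypersurface, which have noncommutative resolutions with quasi-isomorphic derived quotients. In particular their dg singularity categories are quasi-equivalent. For $d=3$ the singularities are isolated.
\end{prop}
\begin{proof}
Let $X$ be the Severi--Brauer surface of $C$, and let $R_C$ be the completion of $\bigoplus_jH^0(X,\omega_X^{-j})$ at the vertex. Over $\bar k$ this is the singularity $\frac13(1,1,1)$. So $R_C$ is an isolated Gorenstein threefold singularity of embedding dimension $10$. Its projectivised tangent cone is $X$, which determines $C$. Since $C$ has order three in the Brauer group, $R_C\not\cong R_{C^{\mathrm{op}}}$.

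There are bundles $E_1,E_2$ on $X$ which become $\cO(1)^3$ and $\cO(2)^3$ over $\bar k$. With a suitable convention for $X$, their endomorphism rings are $C$ and $C^{\mathrm{op}}$. Put $E=\cO\oplus E_1\oplus E_2$, a tilting bundle, and put
\[B=\End(E),\qquad A=\bigoplus_{j\ge0}\Hom(E,E\otimes\omega_X^{-j}),\qquad e=\mathrm{id}_{\cO}.\]
The Serre functor of $X$ is $-\otimes\omega_X[2]$, and there are no higher Ext groups from $E$ to $E\otimes\omega_X^{-j}$ for $j\geq0$. So $A\simeq\Pi_3(B)$. Over $\bar k$, the algebra $A$ is Morita equivalent to $\bar k[x,y,z]\rtimes\mu_3$. Its completion is thus a noncommutative crepant resolution $\End(R_C\oplus M)$. Completion does not change the derived quotient $Q_C=\dq$, whose cohomology modules have finite length and are supported at the vertex.

The algebra $B$ is triangular, so $B\to B/BeB$ is a localisation with kernel generated by $eB$. Hence $Q_C$ is derived Morita equivalent to $\Pi_3(\Lambda_C)$, where
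\[\Lambda_C=B/BeB=\begin{pmatrix}C^{\mathrm{op}}&P\\0&C\end{pmatrix},\qquad P=\Hom(E_1,E_2),\qquad\dim_kP=27.\]
A reflection functor \cite{APR} gives a derived equivalence between $\Lambda_C$ and $\left(\begin{smallmatrix}C&P^*\\0&C^{\mathrm{op}}\end{smallmatrix}\right)$. A bimodule over two central simple algebras is determined by its dimension, so the latter algebra is $\Lambda_{C^{\mathrm{op}}}$. Thus $Q_C$ and $Q_{C^{\mathrm{op}}}$ are derived Morita equivalent. Here $D_{\mathrm{fg}}$ consists of the modules with finite-dimensional total cohomology, a Morita invariant condition. So \eqref{ky} gives $\dsg(R_C)\simeq\dsg(R_{C^{\mathrm{op}}})$.

Let $M'$ be an MCM module corresponding to $M$ under this equivalence. For an isolated Gorenstein threefold singularity $R$, the ring $\End(R\oplus M)$ is a noncommutative crepant resolution exactly when $M$ is $2$-cluster tilting in the singularity category \cite{Iya}. So $M'$ gives a noncommutative resolution of $R_{C^{\mathrm{op}}}$. By \cite[7.3.3]{B1}, the two derived quotients are the nonpositive truncations of the endomorphism dgas of $M$ and $M'$ in the dg singularity categories. They are therefore quasi-isomorphic.

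For $d>3$, adjoin power series variables $v_1,\dots,v_{d-3}$ to both rings and both resolutions. By flatness this tensors each derived quotient with $k\ps{v_1,\dots,v_{d-3}}$. The projectivised tangent cone becomes a cone over $X$. We recover $X$ by projecting from its singular locus, so the rings remain non-isomorphic.
\end{proof}

\begin{rmk}
Over $\bar k$ the two rings coincide, and the equivalence becomes an autoequivalence. So \ref{sharp} does not decide whether \ref{isocor} holds for $d\ge3$. It does show that a proof would have to use that $k$ is algebraically closed, which the proof of \ref{main} does not.
\end{rmk}

\end{document}
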